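# Tuning the dipole-dipole interaction without parametric heating by co-rotating the effective mass

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show theoretically that the dipole-dipole interaction (DDI) in a Bose-Einstein condensate can be reduced, cancelled, or inverted without the parametric instability of the existing rotating-field method. That method has an intrinsic loss: for every periodic motion of the dipoles, the rate of pair emission from the condensate obeys a lower bound that grows with the drive frequency. The leading-order rate vanishes if and only if the inverse effective-mass tensor follows the dipoles in a specific way. A uniform condensate is then stable in Bogoliubov theory at every density, rotation frequency, and rotation angle. In the mean-field limit of the full $N$-body problem, it remains stationary for times proportional to $\sqrt N$. We give two approximate implementations, based on modulated tunneling and on a rotating saddle potential, and derive their residual loss.

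---

In quantum gases of dysprosium and erbium [1,2], the magnetic dipole-dipole interaction (DDI) competes with the contact interaction and produces droplets, rotons, and supersolids [3]. Microwave dressing sets the strength and sign of the DDI between polar molecules [4]. For magnetic atoms, the corresponding tool is a rapidly rotating polarizing field. It was proposed by Giovanazzi, Görlitz, and Pfau [5] and demonstrated in a $^{162}$Dy Bose-Einstein condensate (BEC) by Tang *et al.* [6]. Predictions of two-dimensional bright solitons [7], binary supersolids [8], and antidipolar liquids and crystals [9] invoke it.

These applications require a long-lived gas. The lifetime reported in Ref. [6] was at most about 160 ms, and field gradients were suggested as the cause. Prasad *et al.* then found that the rotation itself makes the condensate dynamically unstable [10,11]. Simulations by Baillie and Blakie indicated that faster rotation postpones the instability, to about 100 ms for a few thousand atoms, and they called for ways to extend the lifetime [12]. To our knowledge, no protocol has been given that removes the instability in a three-dimensional gas with a gapless spectrum.

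We present such a protocol and show that it is unique among modulations of the mass and scattering length. It builds on a familiar fact: multiplying the kinetic and interaction energies by the same factor only rescales time. Because the DDI is a quadratic form in the direction of the wave vector, a mass *tensor* can do this separately for every direction. Additional drives have previously been used to suppress heating in shaken lattices [13,14], and a lattice band gap can block dipolar relaxation [15]. The cancellation found here needs neither a gap nor a particular frequency.

Let $\mathbf e(t)$ be the unit vector along the dipoles, which follow the field adiabatically. The standard contact-plus-dipolar pseudopotential [3] has the Fourier transform

$$
V_{\mathbf k}(t)=\frac{4\pi\hbar^2}{m}\,\hat{\mathbf k}\cdot\mathsf A(t)\cdot\hat{\mathbf k},\qquad 
\mathsf A=(a_s-a_{dd})\,\mathsf I+3a_{dd}\,\mathbf e\mathbf e . \tag{1}
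$$

Here $a_s$ is the scattering length and $a_{dd}=\mu_0\mu^2m/12\pi\hbar^2$ for atoms of mass $m$ and moment $\mu$. We write $\epsilon=a_{dd}/a_s$. If $\mathbf e$ rotates at frequency $\omega_r$ on a cone of half-angle $\varphi$ about $\hat z$, the period average is [5]

$$
\overline{\mathsf A}=a_s\mathsf I+\lambda a_{dd}(3\hat z\hat z-\mathsf I),\qquad \lambda=\tfrac12(3\cos^2\varphi-1). \tag{2}
$$

The tuning factor $\lambda$ ranges from $1$ to $-1/2$ and vanishes at the magic angle $54.7^\circ$.

In this work, we allow any piecewise smooth drive for which $\mathsf A$ has period $2\pi/\omega_r$, including a modulated $a_s$. We also take the kinetic energy to be $\mathbf p\cdot\mathsf G(t)\cdot\mathbf p/2m$, where $\mathsf G$ is symmetric and positive definite and has the same period. The existing method has $\mathsf G=\mathsf I$. Up to a c-number, the Bogoliubov Hamiltonian of a uniform BEC of density $n$ is

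$$
H_B=\sum_{\mathbf k\ne0} f\left[E_k\,c^\dagger_{\mathbf k}c_{\mathbf k}+\frac{2\pi\hbar^2n}{m}\,\alpha\,(c^\dagger_{\mathbf k}+c_{-\mathbf k})(c^\dagger_{-\mathbf k}+c_{\mathbf k})\right], \tag{3}
$$

where $E_k=\hbar^2k^2/2m$ and

$$
f(\hat{\mathbf k},t)=\hat{\mathbf k}\cdot\mathsf G\cdot\hat{\mathbf k},\qquad 
\alpha(\hat{\mathbf k},t)=\frac{\hat{\mathbf k}\cdot\mathsf A\cdot\hat{\mathbf k}}{\hat{\mathbf k}\cdot\mathsf G\cdot\hat{\mathbf k}} . \tag{4}
$$

We first calculate the loss for an arbitrary drive, in the regime where $\hbar\omega_r$ greatly exceeds the mean-field energy. Each pair of modes $\pm\mathbf k$ evolves independently, so we may give it its own time variable, $d\tau=f\,dt/\bar f$. This replaces $f$ by $\bar f$ in Eq. (3) and preserves the period.

Expand $\alpha=\sum_l\alpha_le^{-il\omega_r\tau}$. Harmonic $l$ creates the pair with matrix element $M_l=4\pi\hbar^2n\bar f\alpha_l/m$ and is resonant when $2\bar fE_k=l\hbar\omega_r$. By the golden rule, the condensate density decays as

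$$
\dot n=-\frac{2\pi}{\hbar}\sum_{l\ge1}\int\!\frac{d^3k}{(2\pi)^3}\,|M_l|^2\,\delta(2\bar fE_k-l\hbar\omega_r)\equiv-\beta n^2 .
$$

The integral counts each pair twice, once for each atom removed. The radial integration gives

$$
\beta=8\pi\sqrt{\frac{\hbar\omega_r}{m}}\;\sum_{l\ge1}\sqrt l\,\left\langle \bar f^{\,1/2}|\alpha_l|^2\right\rangle , \tag{5}
$$

where the brackets denote an average over $\hat{\mathbf k}$.

In a uniform gas, this emission seeds an instability. The rotating-wave approximation, which becomes exact as $n\to0$, reduces the resonant pair to a two-mode squeezer whose amplitude grows at the rate $|M_l|/\hbar$. Similar pair emission occurs when $a_s$ is modulated [16], and the square-root frequency dependence is that of dipolar relaxation [17,18].

No motion of the dipoles avoids this loss when $\mathsf G=\mathsf I$. In that case $\alpha=a_s+3a_{dd}\,\hat{\mathbf k}\cdot\mathsf Q\cdot\hat{\mathbf k}$, with $\mathsf Q=\mathbf e\mathbf e-\mathsf I/3$. The Fourier components $\mathsf Q_l$ are symmetric and traceless, so

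$$
\langle\hat{\mathbf k}\cdot\mathsf Q_l\cdot\hat{\mathbf k}\rangle=0,\qquad 
\langle|\hat{\mathbf k}\cdot\mathsf Q_l\cdot\hat{\mathbf k}|^2\rangle=\tfrac{2}{15}\operatorname{tr}\mathsf Q_l\mathsf Q_l^\dagger .
$$

Hence $\langle|\alpha_l|^2\rangle\ge\frac65a_{dd}^2\operatorname{tr}\mathsf Q_l\mathsf Q_l^\dagger$, and modulating $a_s$ can only add to the loss. For a general waveform we define $\lambda^2=\frac32\operatorname{tr}\overline{\mathsf Q}^{\,2}$, which agrees with Eq. (2). Since $\operatorname{tr}\mathsf Q^2=2/3$ at all times, Parseval's identity gives $\sum_{l\ge1}\operatorname{tr}\mathsf Q_l\mathsf Q_l^\dagger=(1-\lambda^2)/3$. Using $\sqrt l\ge1$, we obtain

$$
\beta\;\ge\;\frac{16\pi}{5}\,(1-\lambda^2)\,a_{dd}^2\sqrt{\frac{\hbar\omega_r}{m}} . \tag{6}
$$

Uniform planar rotation through half a turn per period attains the bound. Faster driving therefore increases the minimum loss, as long as the wavelength of the emitted atoms is much longer than $a_s$, $a_{dd}$, and the van der Waals length.

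For the cone, $\operatorname{tr}\mathsf Q_1\mathsf Q_1^\dagger=\sin^2\!\varphi\cos^2\!\varphi$ and $\operatorname{tr}\mathsf Q_2\mathsf Q_2^\dagger=\frac14\sin^4\!\varphi$. Equation (5) becomes

$$
\beta_0=\frac{48\pi}{5}\,a_{dd}^2\sqrt{\frac{\hbar\omega_r}{m}}\,\sin^2\!\varphi\left(\cos^2\!\varphi+\frac{\sqrt2}{4}\sin^2\!\varphi\right). \tag{7}
$$

For $^{162}$Dy ($a_{dd}=129$ Bohr radii) at $\omega_r=2\pi\times1$ kHz, this is about $8\times10^{-13}$ cm$^3$/s at both the magic angle and $90^\circ$. At $n=5\times10^{13}$ cm$^{-3}$, the depletion time $1/\beta_0n$ is 25 ms.

This time is not the lifetime measured in Ref. [6]. The emitted atoms carry only tens of nanokelvin and can rethermalize in the trap, and $\hbar\omega_r$ was not far above the chemical potential in that experiment. The estimate nevertheless indicates that better coils alone will not give a long-lived gas. The main simulations of Ref. [12] seed vacuum noise only up to twice the chemical potential, below the resonant modes responsible for Eq. (7).

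We now remove the loss. Take $a_s>a_{dd}$, so that $\mathsf A$ is positive definite, and choose

$$
\mathsf G(t)=\frac{\mathsf A(t)}{b}=\frac{a_s}{b}\Big[(1-\epsilon)\,\mathsf I+3\epsilon\,\mathbf e(t)\mathbf e(t)\Big], \tag{8}
$$

where $b>0$ is any constant length. The atoms are then lighter along the instantaneous dipole axis than across it, by the factor $(1+2\epsilon)/(1-\epsilon)$. We call this drive *matched*.

For a matched drive, $\alpha=b$ in every direction and at all times. The bracket in Eq. (3) is then that of a static, nondipolar gas with coupling $g=4\pi\hbar^2b/m$. A single time-independent Bogoliubov transformation to quasiparticles $\gamma_{\mathbf k}$ gives, up to a c-number,

$$
H_B(t)=\sum_{\mathbf k\neq0}f(\hat{\mathbf k},t)\sqrt{E_k(E_k+2ng)}\;\gamma^\dagger_{\mathbf k}\gamma_{\mathbf k}. \tag{9}
$$

Every quasiparticle number is conserved, so no mode is unstable and no pairs are emitted. Equation (9) involves no high-frequency expansion. It holds for every density, frequency, and waveform.

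The DDI is still tuned. The Hamiltonians (9) commute at different times, so the evolution over one period is generated exactly by the time average of $H_B$. Its excitation energies are

$$
\hbar\omega_{\mathbf k}=\sqrt{\bar fE_k\,\big(\bar fE_k+2n\overline V_{\mathbf k}\big)}, \tag{10}
$$

where $\overline V_{\mathbf k}$ is the tuned interaction given by Eq. (2). The full range $-1/2\le\lambda\le1$ is available. The averaged mass is anisotropic in general, but this does not affect the Thomas-Fermi equilibrium shape, which is independent of the mass. At the magic angle with $b=a_s$, we have $\bar f=1$, and the stroboscopic Bogoliubov dynamics is exactly that of a nondipolar gas.

Equation (8) is also necessary. Suppose that the dipole axis moves and that $\beta=0$. By Eq. (5), $\alpha$ must be independent of time in every direction. Choose two times with different dipole axes. At those times let $A_1,A_2$ denote the polynomials $\mathbf k\cdot\mathsf A\cdot\mathbf k$, and let $G_1,G_2$ denote $\mathbf k\cdot\mathsf G\cdot\mathbf k$. Then

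$$
A_1G_2=A_2G_1 .
$$

The forms $A_1$ and $A_2$ have different symmetry axes and are not proportional, so neither are $G_1$ and $G_2$. A positive-definite form has no real linear factor, so $G_1$ is irreducible. It does not divide $G_2$, and by unique factorization it must divide $A_1$. Thus $A_1=bG_1$ for a constant $b$, and $\alpha=b$ at all times, which is Eq. (8).

Every other choice of $\mathsf G$ therefore emits pairs and has an unstable band at low density. Imperfect matching is tolerable, however, because $\beta$ is quadratic in the mismatch.

The matched state also survives the interactions that Bogoliubov theory omits, in the following precise sense. Place $N$ bosons in a periodic cube of side $L$, with $n=N/L^3$, and define $\rho_{\mathbf k}=\sum_je^{i\mathbf k\cdot\mathbf r_j}$. The full Hamiltonian is

$$
H(t)=\sum_j\frac{\mathbf p_j\cdot\mathsf G\cdot\mathbf p_j}{2m}+\frac{ng}{2N}\sum_{\mathbf k}f\,\big(|\rho_{\mathbf k}|^2-N\big), \tag{11}
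$$

where we used $V_{\mathbf k}=gf$. All momentum sums run over $0<k\le k_c$, and the cutoff $k_c$ regularizes the pseudopotential. Consider the time-independent Jastrow state of Bogoliubov-Zubarev form [19],

$$
\Psi=\frac{e^{-F}}{\sqrt Z},\qquad F=\frac1{2N}\sum_{\mathbf k}u_k|\rho_{\mathbf k}|^2,\qquad u_k(1+u_k)=\frac{ng}{2E_k},
$$

with $u_k>0$. Here $Z=\langle e^{-2F}\rangle_0$, and $\langle\cdot\rangle_0$ is the uniform average over all positions. Differentiation gives

$$
\begin{aligned}
\sum_j\nabla_j\cdot\mathsf G\cdot\nabla_jF&=-\frac1N\sum_{\mathbf k}u_k\,k^2f\,\big(|\rho_{\mathbf k}|^2-N\big),\\
\sum_j\nabla_jF\cdot\mathsf G\cdot\nabla_jF&=-\frac1{N^2}\sum_{\mathbf k,\mathbf q}u_ku_q\,(\mathbf k\cdot\mathsf G\cdot\mathbf q)\,\rho_{\mathbf k+\mathbf q}\rho_{-\mathbf k}\rho_{-\mathbf q}.
\end{aligned}
$$

The kinetic energy multiplies $\Psi$ by $\hbar^2/2m$ times the first line minus the second. After separating the terms with $\mathbf q=-\mathbf k$, the coefficient of $|\rho_{\mathbf k}|^2/N$ in $H\Psi/\Psi$ is $f\,[ng/2-E_ku_k(1+u_k)]=0$. What remains is the exact identity $H\Psi=(\mathcal E+W)\Psi$, with the number $\mathcal E(t)=-\sum_{\mathbf k}fE_ku_k^2$ and

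$$
W(t)=\frac{\hbar^2}{2mN^2}\sum_{\mathbf q\ne-\mathbf k}u_ku_q\,(\mathbf k\cdot\mathsf G\cdot\mathbf q)\,\rho_{\mathbf k+\mathbf q}\rho_{-\mathbf k}\rho_{-\mathbf q}. \tag{12}
$$

To bound this remainder, note that for any nonzero wave vector $\rho_{\mathbf k}$ is a sum of $N$ independent uniform phases under $\langle\cdot\rangle_0$. Hence $\langle|\rho_{\mathbf k}|^2\rangle_0=N$ and $\langle|\rho_{\mathbf k}|^6\rangle_0\le6N^3$. Jensen's inequality gives $Z\ge e^{-S}$, where $S=\sum_{\mathbf k}u_k$. Since $F\ge0$, Hölder's inequality gives

$$
\|\rho_{\mathbf k+\mathbf q}\rho_{-\mathbf k}\rho_{-\mathbf q}\Psi\|^2\le6N^3e^{S}.
$$

Let $\Psi(t)$ solve the Schrödinger equation with $\Psi(0)=\Psi$. Duhamel's formula bounds its departure from $\Psi$, up to a phase, by $\int_0^t\|W\Psi\|\,dt'/\hbar$. Therefore

$$
\Big\|\Psi(t)-e^{-i\int_0^t\mathcal E\,dt'/\hbar}\,\Psi\Big\|\le\frac{Ct}{\sqrt N},\qquad 
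C=\frac{\sqrt6\,\hbar}{2m}\,e^{S/2}\Big(\sum_{\mathbf k}k\,u_k\Big)^{2}\max_t\|\mathsf G\| . \tag{13}
$$

In the mean-field limit, $N\to\infty$ at fixed $L$, $k_c$, $ng$, and $\mathsf G(t)$, the constant $C$ is independent of $N$. It is also independent of $\omega_r$. The entire many-body state is thus stationary for times proportional to $\sqrt N$. By comparison, an instability with an $N$-independent growth rate depletes a condensate on a time scale proportional to $\ln N$.

Equation (13) concerns a regularized interaction. For a zero-range contact interaction, we can instead find the leading two-body correction to Eq. (5), working to first order in $\epsilon$ with $b=a_s$. The unperturbed relative wave function of two condensate atoms is $\psi_0=1-a_s/r$. It is perturbed by the DDI,

$$
U_{dd}=\frac{3\hbar^2a_{dd}}{m}\,\frac{1-3(\mathbf e\cdot\hat{\mathbf r})^2}{r^3},
$$

and by the mass term $\delta T=\epsilon\,[3(\mathbf e\cdot\mathbf p)^2-p^2]/m$. Differentiating $1/r$ gives $\delta T\,\psi_0=-U_{dd}$, and so

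$$
(U_{dd}+\delta T)\,\psi_0=-\frac{a_s}{r}\,U_{dd}. \tag{14}
$$

The mass term cancels the $1/r^3$ source of emitted pairs point by point. The outgoing wave is a free $d$ wave, $j_2(kr)$. Using $\int_0^\infty j_2(x)\,dx/x=1/3$ and $\int_0^\infty j_2(x)\,dx/x^2=\pi/16$, we find that matching multiplies the rate from each harmonic by $(3\pi ka_s/16)^2$ for $ka_s\ll1$. This factor is $6\times10^{-4}$ at $ka_s=0.04$, a typical value for kilohertz rotation. For dysprosium, where $\epsilon$ is not small, the number is only indicative.

We now describe how to produce the mass tensor. One option is an optical lattice with modulated tunneling, which we treat in the single-band model with fixed Wannier functions. For a lattice with cubic symmetry, on-site energy $U$, and cell volume $v$, the dipolar lattice sum [20] gives

$$
V_{\mathbf k}=Uv\,\{1+\epsilon\,[3(\mathbf e\cdot\hat{\mathbf k})^2-1]\}+O(k^2).
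$$

This is Eq. (1) with $\epsilon=\mu_0\mu^2/3Uv$. Localization on the sites makes this $\epsilon$ smaller than its free-space value. Bonds $\pm\mathbf d_j$ with tunneling amplitudes $J_j$ give the dispersion $\sum_jJ_j(\mathbf k\cdot\mathbf d_j)^2+O(k^4)$. On a face-centered cubic lattice, assign to the bonds along $\hat x\pm\hat y$ the amplitudes

$$
J^{\pm}_{xy}(t)=J\left[1+2\epsilon\,(1-3e_z^2\pm3e_xe_y)\right], \tag{15}
$$

and permute $x,y,z$ cyclically for the other four. Summing gives $\sum_jJ_j\hat{\mathbf d}_j\hat{\mathbf d}_j=2J[(1-\epsilon)\mathsf I+3\epsilon\,\mathbf e\mathbf e]$, as Eq. (8) requires. All six amplitudes are positive for every $\mathbf e$ if $\epsilon<1/4$.

For $\varphi=90^\circ$, a stack of triangular lattices suffices. Such lattices have been built with adjustable tunneling [21]. By hexagonal symmetry, the local part of the DDI is constant during the rotation and can be absorbed into $U$. For in-plane bonds of length $d$ at angles $\vartheta_j$, and layer spacing $d_z$, matching requires

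$$
J_j=J\left[1+\tfrac{\epsilon}{2}+3\epsilon\cos2(\omega_rt-\vartheta_j)\right],\qquad J_zd_z^2=\tfrac32(1-\epsilon)Jd^2 .
$$

In either lattice, the oscillating part of $\alpha$ is reduced by a factor of order $(kd)^2$, which is proportional to $\omega_r$ on resonance. For $\hbar\omega_r$ well below the bandwidth, this residual gives $\beta\propto\omega_r^{5/2}$ instead of $\omega_r^{1/2}$.

The second option needs no lattice. We add a harmonic potential that shears the gas, and use the scaling transformation of Refs. [22,23]. For $\varphi=90^\circ$, let $\mathsf R$ denote rotation about $\hat z$ and set

$$
\Lambda(t)=\mathsf R(\omega_rt)\,\mathrm{diag}(e^{-s},e^{s},1)\,\mathsf R(-\omega't),\qquad \omega'=\omega_r/\cosh2s .
$$

This $\omega'$ makes the traceless matrix $\mathsf B=\dot\Lambda\Lambda^{-1}$ symmetric, so the flow is irrotational. In axes $X,Y$ that rotate with the field, with $X$ along $\mathbf e$, its only nonzero entries are $B_{XY}=B_{YX}=-\eta\omega_r$, where $\eta=\tanh2s$. The potential that sustains the flow is

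$$
-\frac m2\,\mathbf r\cdot(\dot{\mathsf B}+\mathsf B^2)\cdot\mathbf r=-\frac{m\omega_r^2}{2}\left[2\eta\,(X^2-Y^2)+\eta^2(X^2+Y^2)\right]. \tag{16}
$$

Now remove the phase $m\,\mathbf r\cdot\mathsf B\cdot\mathbf r/2\hbar$ from each atom and change to the coordinates $\Lambda^{-1}\mathbf r$. This eliminates the potential (16) exactly and yields $\mathsf G=\Lambda^{-1}\Lambda^{-T}$. It also replaces $\mathbf k$ by $\Lambda^{-T}\mathbf k$ in the interaction. Equations (3) and (5) still apply, at frequency $\omega'$, with

$$
f=1-\sigma+\sigma(\cosh2s+\sinh2s\cos2\chi),\qquad 
\frac{\alpha}{a_s}=\frac{1-\epsilon}{f}+\frac{3\epsilon\,e^{2s}\sigma\cos^2\chi}{f^2}.
$$

Here $\sigma=1-\hat k_z^2$, and $\chi$ is the azimuth of $\mathbf k$ minus $\omega't$.

To first order, the oscillating part of $\alpha/a_s$ is $(3\epsilon/2-2s)\,\sigma\cos2\chi$, which vanishes for $s=3\epsilon/4$. The averaged DDI keeps $\lambda=-1/2$ at this order. At second order, the oscillating part is

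$$
\epsilon^2\left[\left(\tfrac{15}{4}\sigma-\tfrac92\sigma^2\right)\cos2\chi-\tfrac98\sigma^2\cos4\chi\right].
$$

The angular averages are $\langle\sigma^2\rangle=8/15$, $\langle\sigma^3\rangle=16/35$, and $\langle\sigma^4\rangle=128/315$. They give $\langle|\alpha_2|^2\rangle=\frac3{40}a_s^2\epsilon^4$ and $\langle|\alpha_4|^2\rangle=\frac9{70}a_s^2\epsilon^4$. Without the saddle, the only term is $\langle|\alpha_2|^2\rangle=\frac3{10}a_s^2\epsilon^2$. Equation (5) then gives

$$
\frac{\beta}{\beta_0}=\left(\frac14+\frac{3\sqrt2}{7}\right)\epsilon^2+O(\epsilon^3)\approx0.86\,\epsilon^2 . \tag{17}
$$

The leading term is a fiftyfold reduction at $\epsilon=0.15$, the value for chromium. Dysprosium would require a larger $a_s$ to benefit. The saddle must also be accurately harmonic across the cloud, since its curvature is about $3\epsilon m\omega_r^2$.

The scope of these results is limited in several ways. They are analytical, and we report no experiment or simulation. Equations (9) and (13) assume a uniform gas and exact matching, which both implementations achieve only approximately. The matching condition does not depend on density, so the cancellation of the two-body coefficient $\beta$ carries over to traps much larger than the emitted wavelength. We have not proved the stability of every discrete trap mode, nor treated collisions of thermal atoms. Finally, matching with a positive mass requires $a_s>a_{dd}$, which excludes the droplet regime.

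In summary, tuning the DDI by moving the dipoles alone causes a loss that no waveform can bring below Eq. (6). Making the inverse mass tensor proportional to the interaction tensor cancels this loss, and no other mass modulation does so. The matched drive retains the full tuning range of Ref. [6], including the magic angle and the inverted sign, and leaves a uniform condensate with no unstable Bogoliubov mode at any rotation frequency. It offers a route to long-lived nondipolar and antidipolar gases of magnetic atoms.

---

[1] M. Lu, N. Q. Burdick, S. H. Youn, and B. L. Lev, Phys. Rev. Lett. **107**, 190401 (2011).

[2] K. Aikawa *et al.*, Phys. Rev. Lett. **108**, 210401 (2012).

[3] L. Chomaz, I. Ferrier-Barbut, F. Ferlaino, B. Laburthe-Tolra, B. L. Lev, and T. Pfau, Rep. Prog. Phys. **86**, 026401 (2023).

[4] T. Karman, N. Bigagli, W. Yuan, S. Zhang, I. Stevenson, and S. Will, PRX Quantum **6**, 020358 (2025).

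[5] S. Giovanazzi, A. Görlitz, and T. Pfau, Phys. Rev. Lett. **89**, 130401 (2002).

[6] Y. Tang, W. Kao, K.-Y. Li, and B. L. Lev, Phys. Rev. Lett. **120**, 230401 (2018).

[7] P. Pedri and L. Santos, Phys. Rev. Lett. **95**, 200404 (2005).

[8] W. Kirkby, T. Bland, F. Ferlaino, and R. N. Bisset, SciPost Phys. Core **6**, 084 (2023).

[9] J. Sánchez-Baena and J. Boronat, arXiv:2609.01137.

[10] S. B. Prasad, T. Bland, B. C. Mulkerin, N. G. Parker, and A. M. Martin, Phys. Rev. Lett. **122**, 050401 (2019).

[11] S. B. Prasad, B. C. Mulkerin, and A. M. Martin, arXiv:2010.10033.

[12] D. Baillie and P. B. Blakie, Phys. Rev. A **101**, 043606 (2020).

[13] K. Viebahn *et al.*, Phys. Rev. X **11**, 011057 (2021).

[14] R. Cruickshank, S. Lellouch, M. Bukov, E. Demler, N. Goldman, and E. Haller, arXiv:2606.31667.

[15] A. de Paz *et al.*, Phys. Rev. A **87**, 051609(R) (2013).

[16] L. W. Clark, A. Gaj, L. Feng, and C. Chin, Nature **551**, 356 (2017).

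[17] S. Hensler *et al.*, Appl. Phys. B **77**, 765 (2003).

[18] B. Pasquiou *et al.*, Phys. Rev. A **81**, 042716 (2010).

[19] N. N. Bogoliubov and D. N. Zubarev, Sov. Phys. JETP **1**, 83 (1955).

[20] M. H. Cohen and F. Keffer, Phys. Rev. **99**, 1128 (1955).

[21] J. Struck *et al.*, Science **333**, 996 (2011).

[22] Y. Castin and R. Dum, Phys. Rev. Lett. **77**, 5315 (1996).

[23] A. Recati, F. Zambelli, and S. Stringari, Phys. Rev. Lett. **86**, 377 (2001).
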